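\documentclass[aps,amsmath,a4paper,notitlepage,10pt]{revtex4-1}
\usepackage{amssymb,amsthm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\cpx}{\mathbb{C}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hs}{H_{\rm sym}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}\newtheorem*{rmk}{Remark}

\begin{document}

\title{Achievability of multi-qubit gates using linear optics, ancilla photons and post-selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how many ancilla photons a post-selected linear optical circuit needs in order to perform a general gate on $n$ dual rail qubits. We prove that the answer is exactly $2^n-2n+1$ for every $n\ge2$. With this many photons, almost every gate can be performed exactly and every gate to arbitrary accuracy. With fewer, almost no gate can even be approximated. For two qubits, one ancilla photon gives every gate without exception. For $n\ge3$ qudits of dimension $d$ the threshold is $d^n-nd+1$. We also show that $d^n$ photons always suffice for exact implementation, and that a general heralded $n$ qubit gate costs $2^n+O(n)$ photons.
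\end{abstract}

\maketitle

\section{Introduction}

Single photons, linear optics and adaptive measurements are enough for quantum computation \cite{KLM01}. In the laboratory an extra photon is much more expensive than an extra mode. Many experiments therefore use post-selected gates, which are accepted only when every qubit still holds one photon at the output. The best known example is a CNOT gate which needs no ancilla photons \cite{RLB02,HT02}. Such gates cannot be freely concatenated, so the universality of CNOT does not tell us which other gates are available.

Cadney \cite{Cad14} answered this question for two qubits and no ancilla photons. A gate locally equivalent to $\exp[i\alpha\,\sigma_x\otimes\sigma_x+i\beta\,\sigma_y\otimes\sigma_y+i\gamma\,\sigma_z\otimes\sigma_z]$ is achievable if and only if one of $\alpha\pm\beta$, $\alpha\pm\gamma$, $\beta\pm\gamma$ is a multiple of $\pi/2$. This excludes almost all gates. The case of three or more qubits was left open.

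Other work treats special families or related models. Multiply controlled phase gates need no ancillas under post-selection \cite{KOE10,GBDB24}. In the stricter heralded model, two ancilla photons are sufficient \cite{Kni02} and necessary \cite{SMV26} for CNOT, and numerical optimization indicates that a generic two qubit gate needs three \cite{USK09}. Building a generic $n$ qubit gate from such CNOTs takes of order $4^n$ of them \cite{SMB04}. For the preparation of states, the photon cost is known for two-photon targets \cite{GBDB24} and there are general constructions \cite{AGN25}. Francalanci \emph{et al.}\ \cite{FSS26} bound the dimension of the set of heralded states by counting parameters, prove the bound tight in some regimes, and conjecture that it is tight much more widely.

Here we find the exact number of ancilla photons at which post-selected circuits become universal, for any number of qubits. It is $1,3,9,23,\dots$ for $2,3,4,5,\dots$ qubits. To our knowledge this number had not been determined for any $n\geq 2$. The lower bound is a parameter count of the kind used in \cite{FSS26}, and most of the work lies in showing that it is attained.

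Section \ref{problem} turns the question into one about a polynomial map. Section \ref{result} contains the main theorem, whose longer calculations are in the appendices. Section \ref{heralded} applies it to heralded gates, and section \ref{open} lists what remains open.

\section{The Problem}\label{problem}

Fix $n,d\ge2$ and put $N=d^n$. Each of $n$ qudits is encoded by one photon in a group of $d$ modes, called rails. There are also $k$ source modes, each holding one ancilla photon, and any number of empty modes. We apply an arbitrary unitary $U$ to the modes. We then post-select on finding one photon in each group of rails and one in each of $k$ detector modes.

Let $\tilde U$ be the square submatrix of $U$, of size $nd+k$, whose rows are the output rails and detectors and whose columns are the input rails and sources. The circuit acts on the qudits by an $N\times N$ matrix $f_k(\tilde U)$. Its $(s,t)$ entry is the permanent of the submatrix of $\tilde U$ given by the output rails of the string $s$, the input rails of the string $t$, and all detectors and sources \cite{Sch04}.

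The map $f_k$ is homogeneous, and every matrix has a non-zero multiple which is a corner of a unitary. As in \cite{Cad14}, we may therefore let $\tilde U$ range over all complex matrices. A gate $W\in U(N)$ is \emph{achievable} with $k$ ancillas, meaning exactly and with positive probability, if and only if it lies in the image of $f_k$. We call it \emph{approximable} if it lies in the closure of the image. Since the image is a cone, this means that the gate fidelity can be made arbitrarily close to one.

The image grows with $k$, because $f_{k+1}(\tilde U\oplus1)=f_k(\tilde U)$. Putting several photons in one source or detector only repeats columns or rows of $\tilde U$, up to a constant factor. Our lower bounds therefore cover all Fock state ancillas with $k$ photons and all detection patterns.

To calculate with $f_k$ we use the commutative algebra with generators $e_{ij}$ ($1\le i\le n$, $0\le j<d$) and relations $e_{ij}e_{ij'}=0$ for all $j,j'$. The relations discard any term with two photons in one qudit. Let $A_r$ be the part of degree $r$, so that $\dim A_1=nd$. We identify $H:=A_n$ with the computational subspace through $\ket s=\prod_ie_{is_i}$, and write $[F]$ for the component of $F$ in $H$. Elements of positive degree are nilpotent, so series such as $1/(1+z)$ and $\log(1+z)$ terminate. We identify $N\times N$ matrices with $H\otimes H$, the output being the first factor.

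The matrix $\tilde U$ consists of a rail-to-rail block $D\in A_1\otimes A_1$, columns $\eta_b\in A_1$ from source $b$ to the rails, rows $\xi_a\in A_1$ from the rails to detector $a$, and a source-to-detector block $M=(M_{ab})$. Sort the terms of each permanent by the set $S$ of detectors fed from the rails and the set $S'$ of sources feeding the rails. This gives
\begin{equation}\label{master}
f_k(\tilde U)=\sum_{r=0}^n\ \sum_{|S|=|S'|=r}\per M_{\bar S\bar S'}\ \frac{D^{n-r}}{(n-r)!}\Big(\prod_{b\in S'}\eta_b\otimes\prod_{a\in S}\xi_a\Big),
\end{equation}
where $M_{\bar S\bar S'}$ is $M$ with rows $S$ and columns $S'$ deleted.

We use two standard facts. First, if the differential of a polynomial map between complex vector spaces is onto at some point, then the image contains a neighbourhood of the value there. By Chevalley's theorem it also contains the complement of the zero set of a non-zero polynomial. Second, a non-zero polynomial in the matrix entries vanishes only on a closed subset of $U(N)$ of Haar measure zero.

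\subsection*{Invariance under local operations}

Let $G_i$ and $G_i'$ be $d\times d$ matrices. Applying $G_i$ to the $i$th group of rows of $\tilde U$, and $G_i'$ to the $i$th group of columns, replaces $f_k(\tilde U)$ by
\[
(G_1\otimes\dots\otimes G_n)\,f_k(\tilde U)\,(G_1'\otimes\dots\otimes G_n'),
\]
because the permanent is multilinear. The image of $f_k$ is thus invariant under all invertible local operations, including non-unitary ones.

\section{The main result}\label{result}

We begin with a count of parameters.

\begin{lemma}\label{count}
The image of $f_k$ lies in an algebraic variety of dimension at most $(nd+k)^2-2(n+k)+2$.
\end{lemma}
\begin{proof}
Divide the rows of $\tilde U$ into $p=n+k$ blocks, one for each qudit and each detector, and divide the columns likewise. Rescaling a block of rows or columns rescales $f_k$. Pick one entry from each of the $2p-1$ blocks in the first block row or first block column. Whenever these entries are non-zero they can be rescaled to $1$. On a dense set, the values of $f_k$ are therefore polynomial in the other $(nd+k)^2-(2p-1)$ entries and one overall factor.
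\end{proof}

For the upper bounds we take $M$ close to the all-ones matrix $J$. (Identical heralding rows are also used, for states, in \cite{GBDB24}.) Given $\eta=(\eta_1,\dots,\eta_k)$, define
\begin{equation}\label{defs}
E=\prod_b(1+\eta_b),\qquad\psi=[E],\qquad g_b=\Big[\frac E{1+\eta_b}\Big],\qquad K=\spn\{g_b\},\qquad R=[A_1E].
\end{equation}

\begin{lemma}\label{base}
Let $k>n$, $D=0$ and $M=J+\varepsilon B$. Then
\begin{equation}\label{expand}
f_k=(k-n)!\,\psi(\eta)\otimes\psi(\xi)+\varepsilon\,(k-n-1)!\sum_{a,b}B_{ab}\,g_b(\eta)\otimes g_a(\xi)+O(\varepsilon^2).
\end{equation}
At $D=0$, $M=J$, $\xi=\eta$, the image of the differential of $f_k$ contains $K\otimes K+R\otimes R$.
\end{lemma}
\begin{proof}
Only $r=n$ survives in \eqref{master}, and
\[
\per M_{\bar S\bar S'}=(k-n)!+\varepsilon(k-n-1)!\sum_{a\notin S,\,b\notin S'}B_{ab}+O(\varepsilon^2).
\]
This gives \eqref{expand}, and hence $K\otimes K$. By the term $r=n-1$, the derivative in the direction $\delta D=u\otimes u'$ is $(k-n+1)!\,[uE]\otimes[u'E]$.
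\end{proof}

\begin{thm}\label{main}
Let $n,d\ge2$ and $k_*=d^n-nd+1$.
\begin{enumerate}
\item[(a)] With fewer than $k_*$ ancilla photons, the approximable gates form a closed subset of $U(d^n)$ of measure zero.
\item[(b)] Suppose that $d=2$ or $n\ge3$. With $k_*$ ancilla photons, every gate outside a closed set of measure zero is achievable, and so every gate is approximable.
\item[(c)] With $d^n$ ancilla photons, every gate is achievable.
\item[(d)] With one ancilla photon, every two qubit gate is achievable.
\end{enumerate}
\end{thm}

\begin{proof}
If $k<k_*$ then $nd+k\le N$, and the bound of Lemma \ref{count} is at most $N^2-2$. Some non-zero polynomial then vanishes on the closure of the image, which proves (a).

Part (d) is Lemma \ref{two}, and it includes (b) for two qubits. In all other cases of (b), Lemmas \ref{three} and \ref{general} give a point where the differential of $f_{k_*}$ is onto.

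For (c) take $k=N$, label the ancillas by strings $s\in\{0,\dots,d-1\}^n$, and put
\[
\eta_s=\xi_s=\sum_{i=1}^n\omega^{s_{i+1}}e_{is_i},\qquad\omega=e^{2\pi\sqrt{-1}/d},\qquad s_{n+1}=s_1 .
\]
A non-empty proper subset $I\subset\{1,\dots,n\}$ contains some $i$ whose cyclic successor is not in $I$. Summing over $s_{i+1}$ shows that $\sum_s\prod_{l\in I}\omega^{s_{l+1}}e_{ls_l}=0$. Hence $\sum_s\eta_s^j=0$ for $0<j<n$. Also $\eta_s^n=n!\,\chi_s$, where $\chi_s=\omega^{s_1+\dots+s_n}\ket s$, and $\chi=\sum_s\chi_s$ is a product vector. Expanding $\log E$ gives
\[
E=1+\psi,\qquad\psi=(-1)^{n-1}(n-1)!\,\chi,\qquad g_s=(-1)^n(n-1)!\,(n\chi_s-\chi).
\]
The matrix $nI-J$ is invertible because $N\ne n$, so $K=H$. By Lemma \ref{base}, a non-zero multiple of $\chi\otimes\chi$ is interior to the image of $f_N$. By local invariance, so is $\Pi=\ket{0\dots0}\bra{0\dots0}$.

Now let $W$ be any gate. After local permutations, its top left entry $w$ is non-zero. Put $G=\diag(1,\varepsilon,\dots,\varepsilon)^{\otimes n}$. Then $w^{-1}GWG\to\Pi$ as $\varepsilon\to0$, so this matrix is in the image for some $\varepsilon\ne0$. Local invariance shows that $W$ is too.
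\end{proof}

\begin{rmk}
Part (d) and the theorem of \cite{Cad14} give the exact cost of every two qubit gate. It is zero when one of $\alpha\pm\beta$, $\alpha\pm\gamma$, $\beta\pm\gamma$ is a multiple of $\pi/2$, and one photon otherwise.
\end{rmk}

\section{Heralded gates}\label{heralded}

A gate is \emph{heralded} if its success is announced by counting photons outside the rails only. Such gates can be concatenated. We can pass to this model by a non-demolition measurement of each qubit, an idea found in \cite{KLD02}.

\begin{cor}
Almost every $n$ qubit gate needs at least $2^n-2n+1$ ancilla photons for a heralded implementation, and has one with $2^n+1$. Every $n$ qubit gate has one with $2^n+2n$.
\end{cor}
\begin{proof}
A heralded gate is in particular achievable, which gives the lower bound. For the upper bounds, consider a filter on one pair of rails, with two ancilla photons, $D=0$ and $M=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. Herald on one photon in each detector and none in its other auxiliary modes. The filter conserves the number of photons on the rails, and it annihilates the vacuum since $\per M=0$. By \eqref{master} it acts on one photon as $(\eta_2-\eta_1)\otimes\xi_1+(\eta_1+\eta_2)\otimes\xi_2$, which we can choose to be the identity.

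Herald a circuit from Theorem \ref{main} in the same way, which leaves $n$ photons on the rails, and apply a filter to each pair. Only terms in which all $n$ pairs are occupied survive, and these are exactly the computational ones. The extra cost is $2n$ photons.
\end{proof}

\section{Open questions}\label{open}

We have located the number of ancilla photons at which the achievable qubit gates jump from measure zero to full measure. For $n\ge3$ we do not know whether the exceptional set in Theorem \ref{main}(b) is empty. The number needed to achieve every gate exactly lies between $k_*$ and $k_*+nd-1$. For two qudits with $d\ge3$ we have shown only that the threshold lies between $(d-1)^2$ and $d^2$. The exact heralded threshold is also open. Finally, our proofs give no useful bound on the probability of success, and it would be interesting to know how fast it can grow as photons are added beyond $k_*$.

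\appendix

\section{Two qubits}

\begin{lemma}\label{two}
For $n=d=2$, the image of $f_1$ contains $U(4)$.
\end{lemma}
\begin{proof}
Take $M=(1)$, put $\theta=\eta_1\otimes\xi_1$, and use $D-\theta$ as the rail-to-rail block. Then \eqref{master} gives $f_1=D^2/2-\theta^2/2=f_0(D)-\theta^2/2$. If $\eta_1$ and $\xi_1$ are multiples of $e_{10}+e_{20}$, then $\theta^2$ is an arbitrary multiple of $\ket{00}\bra{00}$. So one ancilla lets us change the top left entry of any matrix in the image of $f_0$.

In terms of the $2\times2$ blocks of $D$ we have $f_0(D)=D_{11}\otimes D_{22}+(D_{12}\otimes D_{21})\,\mathrm{SWAP}$ \cite{Cad14}. The matrices which are diagonal in the Bell basis are
\[
W(w_1,w_2,w_3,w_4)=\begin{pmatrix}w_1&0&0&w_4\\0&w_2&w_3&0\\0&w_3&w_2&0\\w_4&0&0&w_1\end{pmatrix},
\]
with eigenvalues $w_1\pm w_4$ and $w_2\pm w_3$. We claim that such a matrix, unitary or not, is in the image of $f_0$ if it has a repeated non-zero eigenvalue. Local Clifford gates realize every permutation of the Bell states up to phases, so we may assume $w_4=0\ne w_1$. Choose $p,p'$ with $pp'=w_2^2$ and $p+p'=(w_1^2+w_2^2-w_3^2)/w_1$. Then $(w_1-p)(w_1-p')=w_3^2$, so both diagonal matrices in
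\[
W=\diag(p,w_2,w_2,p')+\diag(w_1-p,w_3,w_3,w_1-p')\,\mathrm{SWAP}
\]
are tensor products. This proves the claim.

Every two qubit gate is locally equivalent to a unitary $W=W(w_1,w_2,w_3,w_4)$ \cite{KC01}. Multiplying by $\sigma_x\otimes\sigma_x$ if necessary, we may assume $w_1\ne0$. Then $|w_4|<1=|w_2+w_3|$, so $w_1'=w_2+w_3-w_4$ is non-zero. The matrix $W'=W(w_1',w_2,w_3,w_4)$ has the repeated eigenvalue $w_2+w_3$. Let $G=\diag(g,g^{-1})$ with $g^4=w_1'/w_1$. Then $(G\otimes G)W'(G\otimes G)$ is in the image of $f_0$, and it differs from $W$ only in the top left entry.
\end{proof}

\section{Three qubits}

From now on let $x=\sum_ie_{i0}$ and $y=\sum_ie_{i1}$. The monomials in $x,y$ of degree at most $n$ are linearly independent. Let $\Hs\subset H$ be the span of those of degree $n$.

\begin{lemma}\label{three}
For $n=3$ and $d=2$, the differential of $f_3$ is onto at some point.
\end{lemma}
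\begin{proof}
Take $M=I$, and put $\theta_a=\eta_a\otimes\xi_a$ and $Z=e^D\prod_a(1+\theta_a)$. By \eqref{master}, the derivatives of $f_3$ with respect to $D$, to $(\eta_a,\xi_a)$, and to $M_{ab}$ with $a\ne b$, are the top degree parts of
\[
\delta D\,Z,\qquad\frac{\delta\theta_a\,Z}{1+\theta_a},\qquad\frac{(\eta_a\otimes\xi_b)\,Z}{(1+\theta_a)(1+\theta_b)},
\]
where $\delta\theta_a\in A_1\otimes\xi_a+\eta_a\otimes A_1$. Use $\Theta=D+\sum_a\theta_a$ as a parameter in place of $D$, so that $Z=1+\Theta+\frac12(\Theta^2-\sum_a\theta_a^2)+\cdots$. Every $\delta\theta_a$ is an allowed $\delta D$, and $\eta_a\otimes\xi_b$ is an allowed value of both $\delta\theta_a$ and $\delta\theta_b$. Taking differences, the image of the differential contains
\[
\text{(i) }\ \delta D\Big(\Theta^2-\sum_a\theta_a^2\Big),\qquad
\text{(ii) }\ \delta\theta_a\,\theta_a(\theta_a-\Theta),\qquad
\text{(iii) }\ \eta_a^2\eta_b\otimes\xi_a\xi_b^2\quad(a\ne b).
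\]

Write $X,Y$ for the copies of $x,y$ in the second tensor factor. We restrict to base points where the $\eta_a$ are linear in $x,y$, the $\xi_a$ are linear in $X,Y$, and $\Theta$ is bilinear. The cyclic shift of the qubits splits $H$ into $\Hs$ and two planes $H_\zeta$, one for each primitive cube root of unity $\zeta$. So $H\otimes H$ splits into nine blocks.

For $u=u_0x+u_1y$ let $\tilde u=\sum_i\zeta^i(u_0e_{i0}+u_1e_{i1})$. For $v\in\spn(x,y)$, the vector $\tilde uv^2\in H_\zeta$ vanishes when $u$ is parallel to $v$. It therefore equals $\det(u,v)\hat v$ for a linear map $v\mapsto\hat v$. This map is an isomorphism onto $H_\zeta$, as $\tilde yx^2$ and $\tilde xy^2$ are independent. Under this isomorphism, multiplying a quadratic form by $\tilde u$ applies a derivative $\partial\in\spn(\partial_x,\partial_y)$, and every such derivative occurs.

For each block we now choose variations in (i)--(iii) whose values lie in that block, and find a base point where they span it. Spanning is a Zariski open condition on the base point, so a generic base point then serves for all nine blocks.

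\emph{The blocks $H_\zeta\otimes H_{\zeta'}$.} Take $\theta_a=0$ and $\Theta=xX+yY$. Then (i) gives the mixed second derivatives of $\Theta^2$. These are proportional to $2xX+yY$, $xX+2yY$, $xY$ and $yX$, which span the block.

\emph{The blocks $H_\zeta\otimes\Hs$.} We must span the forms of bidegree $(1,3)$. Take $\Theta=xY-yX$, $\eta=\lambda(x,y,y)$ and $\xi=(X,Y,X)$. Divide (ii) by $\lambda$ and let $\lambda\to0$. In the limit, (i) gives all multiples of $\Theta$, and (ii) gives $\xi_a^2\,\partial(\lambda^{-1}\eta_a\Theta)$. The substitution $x=X$, $y=Y$ identifies the quotient by $\Theta$ with the binary quartics. There (ii) gives all linear multiples of $X^3$, $Y^3$ and $X^2Y$, and these span. So the block is spanned for small $\lambda\ne0$. The blocks $\Hs\otimes H_\zeta$ follow by transposition.

\emph{The block $\Hs\otimes\Hs$.} Take $\Theta=0$, $\eta=(x,y,x+y)$ and $\xi=(X,Y,X+Y)$. Let a linear functional vanish on (i)--(iii), and let $\Lambda_{ij}$ be its value on $x^{3-i}y^iX^{3-j}Y^j$. From (ii) and (iii) with $a,b\le2$,
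\[
\Lambda_{00}=\Lambda_{01}=\Lambda_{10}=\Lambda_{33}=\Lambda_{32}=\Lambda_{23}=\Lambda_{12}=\Lambda_{21}=0.
\]
The rest of (iii) gives $\Lambda_{02}=\Lambda_{20}=-2\Lambda_{11}$ and $\Lambda_{13}=\Lambda_{31}=-2\Lambda_{22}$. Next, (ii) with $\delta\theta_3=x\xi_3$, $\eta_3X$ and $y\xi_3$ gives
\[
\Lambda_{03}=2\Lambda_{11}+\Lambda_{22},\qquad\Lambda_{30}=2\Lambda_{11}+\Lambda_{22},\qquad\Lambda_{30}=\Lambda_{11}+2\Lambda_{22},
\]
so $\Lambda_{11}=\Lambda_{22}$. Finally, (i) with $\delta D=xX$ gives $2\Lambda_{22}=0$. Hence the functional is zero.
\end{proof}

\section{The general case}

In this appendix either $d=2$ and $n\ge4$, or $d\ge3$ and $n\ge3$. We put $k=k_*$ and $\mu=k-3=N-nd-2$. In this range $\mu\ge n+1$.

We first reduce the problem to two conditions on $\eta$. We then verify them in a limit where $\mu$ of the $\eta_b$ approach $x$ along one curve, and the other three approach $y$ along a second.

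\begin{lemma}\label{criterion}
Suppose that $\eta$ and a $(k-2)\times k$ matrix $c$ satisfy the following, in the notation \eqref{defs}.
\begin{enumerate}
\item[(A)] $\dim(R+\cpx\psi)=nd+1$ and $K+R=H$.
\item[(B)] The linear map $\delta\eta\mapsto\big(\delta\psi,\ (\sum_bc_{lb}\,\delta g_b)_l\big)$ is onto $H\oplus(H/K)^{k-2}$.
\end{enumerate}
Then the differential of $f_k$ is onto at some point.
\end{lemma}
\begin{proof}
Since $\sum_bg_b=(k-n)\psi$, we have $\psi\in K$. Put $K_1=\cpx\psi+(K\cap R)$. By (A), $K/K_1\cong H/(R+\cpx\psi)$ has dimension $N-nd-1=k-2$.

Work at $D=0$, $\xi=\eta$, $M=J+\varepsilon B$. At $\varepsilon=0$ the image of the differential contains $K\otimes K$ and $R\otimes R$ by Lemma \ref{base}, and $H\otimes\psi$ and $\psi\otimes H$ by (B). As $H=K+R$, it contains $H\otimes K_1$ and $K_1\otimes H$.

Let $\delta\eta$ satisfy $\delta\psi=0$. By \eqref{expand}, the derivative of $f_k$ along $\delta\eta$, divided by $\varepsilon(k-n-1)!$, tends to $\sum_{a,b}B_{ab}\,\delta g_b\otimes g_a$ as $\varepsilon\to0$. Choose a basis $u_l=\sum_ac'_{la}g_a$ of $K$ modulo $K_1$, and take $B_{ab}=\sum_lc'_{la}c_{lb}$. The limit is then $\sum_l(\sum_bc_{lb}\,\delta g_b)\otimes u_l$. By (B), these limits span $(H/K)\otimes(K/K_1)$.

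The same therefore holds for generic $B$. By symmetry, for generic $B$ the variations $\delta\xi$ give limits spanning $(K/K_1)\otimes(H/K)$. Altogether we have vectors in the image of the differential whose limits span $H\otimes K+K\otimes H+R\otimes R=H\otimes H$. So the differential is onto for small $\varepsilon\ne0$.
\end{proof}

The next lemma is in the spirit of interpolation on curvilinear schemes \cite{CM98}, but here the base point is prescribed. Its last step is the classical argument from Rolle's theorem for Birkhoff interpolation \cite{AS69}.

\begin{lemma}\label{curves}
Let $F:\cpx^r\to H$ be a polynomial map and $T\subset H$ a subspace. Let $O_j$ be the span of the partial derivatives of $F$ of orders $0,\dots,j$ at a point $z_0$, with $O_{-1}=0$. Suppose that
\[
\dim(T+O_j)\ge N-m+j\qquad(-1\le j\le m).
\]
Then for a generic curve $\gamma(t)=z_0+\gamma_1t+\dots+\gamma_mt^m$, the coefficients of $t^0,\dots,t^m$ in $F(\gamma(t))$ span $H$ modulo $T$.
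\end{lemma}
\begin{proof}
The conclusion is Zariski open in $\gamma$, so one curve suffices. Take $z_0=0$. Let $V$ consist of the polynomials $\lambda\circ F$, where $\lambda$ is a functional vanishing on $T$. The map $\lambda\mapsto\lambda\circ F$ is injective, by the case $j=m$. We need a curve on which no non-zero element of $V$ is $O(t^{m+1})$.

Choose rationally independent reals $w_1,\dots,w_r$ so close to $1$ that $w\cdot\alpha<w\cdot\beta$ for all exponents with $|\alpha|<|\beta|\le\deg F$. By elimination, $V$ has a basis $v_\alpha=z^\alpha+(\text{terms }z^\beta\text{ with }w\cdot\beta>w\cdot\alpha)$, with distinct exponents $\alpha$. The element $v_\alpha$ vanishes to order $|\alpha|$. By hypothesis, at most $m-j$ of these exponents therefore have $|\alpha|>j$.

On the curve $z_l=\varepsilon^{w_l}te^{w_lt}$ we have $\varepsilon^{-w\cdot\alpha}v_\alpha\to t^{|\alpha|}e^{(w\cdot\alpha)t}$ as $\varepsilon\to0^+$. It is enough to show that these limits are independent modulo $t^{m+1}$, for we can then take $\varepsilon$ small and truncate the curve. Applying $p(d/dt)$ at $t=0$, we must show that the functionals $p\mapsto p^{(|\alpha|)}(w\cdot\alpha)$ are independent on real polynomials $p$ of degree at most $m$.

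Add evaluations at distinct negative points until there are $m+1$ functionals. The number $c_j$ of those of order at most $j$ is then at least $j+1$, and nodes of higher order lie further to the right. Suppose that all of them vanish on $p$. By Rolle's theorem and induction on $j$, the polynomial $p^{(j)}$ has at least $c_j-j\ge1$ distinct real zeros to the left of all nodes of order greater than $j$. If $p\ne0$, this is impossible for $j=\deg p$. So the $m+1$ functionals are independent.
\end{proof}

For integers $a,b\ge0$ define
\[
E_{a,b}=(1+x)^a(1+y)^b,\qquad v(a,b)=[E_{a,b}],\qquad\tau_{a,b}(u)=[uE_{a,b}],\qquad T_{a,b}=\tau_{a,b}(A_1).
\]
The \emph{weight} of a string is its number of non-zero letters.

\begin{lemma}\label{facts}
Let $a,b,a',b'\ge1$ with $a+b=a'+b'>n$.
\begin{enumerate}
\item[(i)] The map $\tau_{a,b}$ is injective, and $\tau_{a,b}(u)\in\Hs$ only if $u\in\spn(x,y)$.
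\item[(ii)] If $b'\ne b$, then $T_{a',b'}$ has dimension at least $3$ modulo $T_{a,b}+\Hs$.
\item[(iii)] If $T_*$ is $T_{\mu-2,3}$, $T_{\mu,1}$ or $T_{\mu,3}$, then $v(\mu-1,3)$ and $v(\mu,2)$ are independent modulo $T_*$.
\item[(iv)] There is a subspace $L\subset H$ of codimension at least $2$, defined by equations in the coordinates of weight $2$, which contains $\Hs$ and every $T_{a,b}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A monomial with $u$ letters $0$ and $w$ letters $1$ has coefficient $(a)_u(b)_w$ in $E_{a,b}$, where $(a)_u=a(a-1)\cdots(a-u+1)$. It follows that
\begin{equation}\label{rec}
(a+b-n)\,v(a,b)=a\,v(a-1,b)+b\,v(a,b-1).
\end{equation}
Write $v_r(a,b)$ for the analogue of $v(a,b)$ on $r$ qudits. For fixed $\ell\ge r$, the polynomials $(\ell-b)_{r-w}(b)_w$ in $b$, for $0\le w\le r$, form a basis of the polynomials of degree at most $r$. Indeed, their values at $b=0,\dots,r$ form an invertible triangular matrix. By Vandermonde's determinant,
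\begin{equation}\label{indep}
\text{any $r+1$ or fewer of the vectors }v_r(\ell-b,b),\ 0\le b\le\ell,\text{ are independent.}
\end{equation}
Let $\pi_{ii'}$ apply $\bra{10}-\bra{01}$ to qudits $i,i'$ and then discard all strings containing a letter above $1$. For $j\ge2$, let $\rho_{ij}$ apply $\bra j$ to qudit $i$. Both maps vanish on $\Hs$. For $u=\sum u_{ij}e_{ij}$, the formula for the coefficients gives
\begin{align*}
\pi_{ii'}\tau_{a,b}(u)&=a(u_{i1}-u_{i'1})\,v_{n-2}(a-1,b)-b(u_{i0}-u_{i'0})\,v_{n-2}(a,b-1),\\
\rho_{ij}\tau_{a,b}(u)&=u_{ij}\,v_{n-1}(a,b).
\end{align*}

(i) If all these expressions vanish, then $u\in\spn(x,y)$ by \eqref{indep}. On that plane $\tau_{a,b}$ is multiplication by a non-zero binary form of degree $n-1$, so it is injective.

(ii) Suppose $\tau_{a',b'}(\sum_ic_ie_{ij})\in T_{a,b}+\Hs$. If $d\ge3$, take $j=2$. Applying $\rho_{i2}$ and \eqref{indep} gives $c_i=0$, so we gain $n\ge3$ dimensions. If $d=2$, take $j=1$ when $b'>b$ and $j=0$ when $b'<b$. Applying $\pi_{ii'}$ gives a relation among three different vectors $v_{n-2}$, which are independent since $n\ge4$. So all the $c_i$ are equal, and we gain at least $n-1\ge3$ dimensions.

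(iii) Let $T_*=T_{a,b}$. By (i), it suffices to show that the span of
\[
v(a+1,b)-v(a,b),\qquad v(a,b+1)-v(a,b),\qquad v(\mu-1,3),\qquad v(\mu,2)
\]
has dimension $4$, the first two vectors being $\tau_{a,b}(x)$ and $\tau_{a,b}(y)$. We repeatedly use \eqref{rec} to obtain one of its three vectors from the other two.
\begin{itemize}
\item For $T_{\mu-2,3}$ the span contains $v(\mu-2,3)$ and $v(\mu-2,4)$, and then $v(\mu-3,4)$, $v(\mu-1,2)$ and $v(\mu,1)$.
\item For $T_{\mu,1}$ it contains $v(\mu,1)$ and $v(\mu+1,1)$, and then $v(\mu+1,0)$, $v(\mu-1,2)$ and $v(\mu-2,3)$.
\item For $T_{\mu,3}$ it contains $v(\mu,3)$, $v(\mu+1,3)$ and $v(\mu,4)$, then $v(\mu+1,2)$ and $v(\mu-1,4)$, and then $v(\mu+1,1)$ and $v(\mu-2,4)$.
\end{itemize}
In each case the span contains four vectors $v(\ell-b,b)$ with a common $\ell$, equal to $\mu+1$, $\mu+1$ and $\mu+2$ respectively. They are independent by \eqref{indep}, as $n\ge3$.

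(iv) If $d\ge3$, require the coordinates of all strings with two letters $2$ and $n-2$ letters $0$ to vanish. This has codimension $\binom n2\ge3$. If $d=2$, require that there be numbers $c_i$ such that the string with ones exactly at $i,i'$ has coordinate $c_i+c_{i'}$. This has codimension at least $\binom n2-n\ge2$. In both cases the inclusions follow from the formula for the coefficients.
\end{proof}

Define polynomial maps from $A_1$ to $H$ by
\[
\Phi(z)=\Big[\frac{E_{\mu,3}}{1+z}\Big],\qquad\Psi(z)=\big[E_{\mu,3}\log(1+z)\big].
\]
Then $\Phi(x)=v(\mu-1,3)$ and $\Phi(y)=v(\mu,2)$. The differentials of $\Phi$ at $x$ and $y$ are $-\tau_{\mu-2,3}$ and $-\tau_{\mu,1}$.

\begin{lemma}\label{span}
There are curves $\gamma(t)=x+\gamma_1t+\dots+\gamma_\mu t^\mu$ and $\bar\gamma(t)=y+\bar\gamma_1t+\bar\gamma_2t^2$ in $A_1$ with the following properties.
\begin{enumerate}
\item[(1)] The coefficients of $t^0,\dots,t^{\mu-1}$ in $\Phi(\gamma(t))$ and of $t^0,t^1,t^2$ in $\Phi(\bar\gamma(t))$ together span $H$ modulo each of $T_{\mu-2,3}$, $T_{\mu,1}$ and $T_{\mu,3}$.
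\item[(2)] The coefficients of $t^1,\dots,t^\mu$ in $\Psi(\gamma(t))$ span $H$ modulo $T_{\mu-1,3}+T_{\mu,2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Roman numerals refer to Lemma \ref{facts}. The first three coefficients of $\Phi(\bar\gamma(t))$ are
\[
\bar h_0=\Phi(y),\qquad\bar h_1=-\tau_{\mu,1}(\bar\gamma_1),\qquad\bar h_2=-\tau_{\mu,1}(\bar\gamma_2)+[\bar\gamma_1^2(1+x)^\mu].
\]
Squares span $A_2$, and $[A_2(1+x)^\mu]$ contains every string of weight $2$. By (ii) and (iv), we can therefore fix a generic $\bar\gamma$ with $\bar h_1\notin T_{\mu-2,3}+\Hs$ and $\bar h_2\notin L$.

We apply Lemma \ref{curves} at $z_0=x$. The derivatives of $\Phi$ of order $l\le n$ span $[A_lE_{\mu-1-l,3}]$. For a string $s$ of weight $l$, the monomial $\prod_{s_i\ne0}e_{is_i}\in A_l$ gives $(\mu-1-l)_{n-l}\ket s$ plus strings of higher weight. This coefficient is non-zero since $\mu\ge n+1$. So $O_j$ projects onto the coordinates of weights $0,\dots,j$. For $\Psi-\Psi(x)$ the derivatives of order $l\ge1$ span $[A_lE_{\mu-l,3}]$, and $O_j$ projects onto the coordinates of weights $1,\dots,j$.

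In both cases $O_2+L=H$, and $O_j=H$ for $j\ge n$. If $3\le j<n$, then $n\ge4$, and the number of strings of weight at most $j$ is at least
\begin{equation}\label{strings}
1+n(d-1)+(n+2)+n(j-2)\ge nd+3+j.
\end{equation}

For (1), let $T_*$ be one of the three spaces, $T=T_*+\spn(\bar h_0,\bar h_1,\bar h_2)$ and $m=\mu-1$. We need $\dim(T+O_j)\ge nd+3+j$, and only $j\le2$ remains to be checked. The cases $j=-1,0$ follow from (i), (iii) and $\bar h_2\notin L$. For $j=1,2$, the space $T+O_j$ contains
\[
T_{\mu-2,3}+\spn\big(\Phi(x),\Phi(y),\bar h_1\big),
\]
which is a subspace of $L$ of dimension $nd+3$. Modulo $L$, the vector $\bar h_2$ supplies one more dimension, and $O_2$ supplies at least two.

For (2), use $\Psi-\Psi(x)$ with $T=T_{\mu-1,3}+T_{\mu,2}$ and $m=\mu$. We need $\dim(T+O_j)\ge nd+2+j$. By (i) and (ii), $\dim T\ge nd+3$, which covers $j\le1$. The case $j=2$ follows from $T\subset L$. The cases $3\le j<n$ follow from \eqref{strings} with the zero string removed.

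A generic $\gamma$ satisfies all four conclusions at once.
\end{proof}

\begin{lemma}\label{general}
The differential of $f_{k_*}$ is onto at some point.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the affine space of quadruples $(\gamma,\bar\gamma,q,\bar q)$. Here $\gamma,\bar\gamma$ are curves in $A_1$ of degrees at most $\mu$ and $2$, with arbitrary constant terms $\gamma_0,\bar\gamma_0$, and $q,\bar q$ are monic polynomials of degrees $\mu$ and $3$. Let the $\eta_b$ be the values of $\gamma$ at the roots of $q$ and of $\bar\gamma$ at the roots of $\bar q$. Then $E$ is symmetric in each set of roots, so it is a polynomial function on $\mathcal P$. So are the vectors $h_j,\bar h_j\in H$ defined by
\[
\Big[\frac E{1+\gamma(t)}\Big]\equiv\sum_{j=0}^{\mu-1}h_jt^j\pmod q,\qquad
\Big[\frac E{1+\bar\gamma(t)}\Big]\equiv\sum_{j=0}^2\bar h_jt^j\pmod{\bar q}.
\]
Let $K'$ be the span of these $k$ vectors, and consider two conditions.
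\begin{enumerate}
\item[(A$'$)] $\dim(R+\cpx\psi)=nd+1$ and $K'+R=H$.
\item[(B$'$)] The differential of $(\psi,h_1,\dots,h_{\mu-1},\bar h_1,\bar h_2)$ is onto $H\oplus(H/K')^{k-2}$.
\end{enumerate}
They say that certain finite families of vectors, polynomial on $\mathcal P$, have maximal rank. (For (B$'$), adjoin the vectors spanning $0\oplus K'^{\,k-2}$ to the partial derivatives.) Both conditions are therefore open.

Suppose that they hold at a point where $q$ and $\bar q$ have simple roots. The roots are then locally holomorphic functions on $\mathcal P$, and the two remainders take the values $g_b$ at them. By Lagrange interpolation $K'=K$, and each $h_j$ or $\bar h_j$ has the form $\sum_bc_bg_b$, with coefficients depending on the roots. Its variation is $\sum_bc_b\,\delta g_b$ modulo $K$. So (A) and (B) hold, and Lemma \ref{criterion} applies. Points with simple roots are dense, so it suffices to verify (A$'$) and (B$'$) at any one point of $\mathcal P$.

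Take the curves of Lemma \ref{span}, with $q=t^\mu$ and $\bar q=t^3$. Here $E=E_{\mu,3}$ and $R=T_{\mu,3}$, and the $h_j,\bar h_j$ are the coefficients in Lemma \ref{span}(1). By \eqref{rec}, $\psi$ is a non-trivial combination of $v(\mu-1,3)$ and $v(\mu,2)$. So (A$'$) follows from Lemma \ref{facts}(i),(iii) and Lemma \ref{span}(1).

For (B$'$), first vary $\gamma_j$ with $1\le j<\mu$. This leaves $E=(1+\gamma_0)^\mu(1+\bar\gamma_0)^3$ unchanged. It therefore fixes $\psi$, all the $\bar h_i$, and the $h_i$ with $i<j$, while $\delta h_j=-\tau_{\mu-2,3}(\delta\gamma_j)$. Varying $\bar\gamma_1$ and $\bar\gamma_2$ has the analogous effect, with $\tau_{\mu,1}$. These variations form a block triangular system whose diagonal blocks are onto $H/K'$, by Lemma \ref{span}(1). So the image contains $0\oplus(H/K')^{k-2}$.

It remains to show that $\delta\psi$ fills $H$. Varying $\gamma_0$ and $\bar\gamma_0$ gives $T_{\mu-1,3}+T_{\mu,2}$. To vary $q$, use the power sums $p_1,\dots,p_\mu$ of its roots as coordinates. The higher power sums are polynomials in these with no linear terms. If $\log(1+\gamma(t))=\sum_j\ell_jt^j$, then the roots of $q$ contribute $\mu\ell_0+\sum_{j\ge1}p_j\ell_j$ to $\log E$. Hence, at our point, $\partial\psi/\partial p_j=[E\ell_j]$ for $1\le j\le\mu$. This is the coefficient of $t^j$ in $\Psi(\gamma(t))$, and Lemma \ref{span}(2) completes the proof.
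\end{proof}

\end{document}
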